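\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Separation of Fekete points and majorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $N$ points of minimal logarithmic energy on the unit sphere are at mutual distance at least $2\sqrt{2}/\sqrt{N}$. This is the best constant valid for all $N\ge 2$, and for large $N$ it improves the previous bound by a factor of $\sqrt 2$. It follows from a Schur--Horn theorem for Fekete points in complex projective space. We also obtain explicit covering estimates, the bound $5/3$ for the mesh ratio on the sphere, and a sharp form of Lieb's separation lemma in the plane.
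\end{abstract}

\maketitle

\section{Introduction}

Whyte asked in 1952 how to place $N$ points on the unit sphere $S^2\subset\RR^3$ so that the product of their mutual distances is as large as possible \cite{Why52}. The solutions, called \emph{elliptic Fekete points}, minimize the logarithmic energy, and they are the subject of Smale's seventh problem \cite{Sma98}. They are known for only a few values of $N$, so one looks for geometric properties that follow from extremality alone. A basic one is that two of the points are never closer than $C/\sqrt N$. This was proved by Rakhmanov, Saff and Zhou \cite{RSZ95}, and the admissible value of $C$ has since been raised from $3/5$ to $2$.

In this paper we find the largest $C$ that works for every $N$. We do so by proving an inequality for every subset of a Fekete configuration, with no error term, in projective spaces of all dimensions.

\subsection{The setup}\label{intro:setup}

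Fix integers $d,k\ge 1$. Let
\[
\cA:=\{\alpha\in\ZZ_{\ge0}^{d+1}\mid \alpha_0+\cdots+\alpha_d=k\},\qquad N:=|\cA|=\binom{k+d}{d}.
\]
For $v_1,\ldots,v_N\in\CC^{d+1}$, consider the Vandermonde determinant
\[
\Phi(v_1,\ldots,v_N):=\det\,(v_i^{\alpha})_{1\le i\le N,\ \alpha\in\cA}.
\]
A \emph{Fekete configuration of degree $k$ in $\PP^d$} is an $N$-tuple of unit vectors maximizing $|\Phi|$. For $d=1$ we have $N=k+1$, and these are the elliptic Fekete points (see \S\ref{sec:sphere}). An orthonormal basis $e_0,\ldots,e_d$ of $\CC^{d+1}$ determines a moment map, given on unit vectors by
\[
\mu(v):=\big(|\langle v,e_0\rangle|^2,\ldots,|\langle v,e_d\rangle|^2\big).
\]
The $N$ points $k\mu(v_i)$ lie in the simplex whose $N$ lattice points form $\cA$. The two families are related in the same way as the diagonal and the spectrum of a Hermitian matrix.

\begin{theorem}\label{thm:SH}
Let $v_1,\ldots,v_N$ be a Fekete configuration of degree $k$ in $\PP^d$. For every orthonormal basis there is a doubly stochastic matrix $(B_{i\alpha})$ such that
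\[
k\mu(v_i)=\sum_{\alpha\in\cA}B_{i\alpha}\,\alpha\qquad(1\le i\le N).
\]
Consequently, $\sum_i f(k\mu(v_i))\le\sum_{\alpha\in\cA}f(\alpha)$ for every convex function $f$ on the simplex.
\end{theorem}

To prove this, we move the points simultaneously, each by its own one-parameter subgroup, and apply the maximum principle to $\Phi$ along the orbit.

\subsection{Separation and covering on the sphere}

For $x_1,\ldots,x_N\in S^2$, the separation and the covering radius are
\[
\delta:=\min_{i\ne j}|x_i-x_j|,\qquad \eta:=\max_{y\in S^2}\min_i|y-x_i|,
\]
with distances measured in $\RR^3$. The quotient $\eta/\delta$ is the \emph{mesh ratio}.

\begin{theorem}\label{thm:sphere}
Let $N\ge2$ and let $x_1,\ldots,x_N\in S^2$ be elliptic Fekete points. Then:
\begin{enumerate}
\item For every set $I$ of $m$ indices,
\[
\Big|\sum_{i\in I}x_i\Big|\le\frac{m(N-m)}{N-1}.
\]
\item The separation satisfies
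\[
\delta\ \ge\ \frac{2\sqrt{2N-3}}{N-1}\ \ge\ \frac{2\sqrt2}{\sqrt N}.
\]
\item The covering radius satisfies $\eta<2\sqrt{5}/\sqrt{N-1}$, and $\eta/\delta<5/3$.
\end{enumerate}
\end{theorem}

The first inequality in (2) is an equality for $N=2$ and $N=3$, and the second is an equality for $N=2$. Thus $2\sqrt2$ is the largest constant $C$ such that $\delta\ge C/\sqrt N$ for all $N\ge2$. We do not determine the best constant as $N\to\infty$; see \S\ref{sec:asymptotic}.

\subsection{Higher dimensions}

The separation bound holds unchanged in every dimension. The covering bound depends on the dimension, as it must (Remark \ref{rem:volume}).

\begin{theorem}\label{thm:Pd}
Let $v_1,\ldots,v_N$ be a Fekete configuration of degree $k$ in $\PP^d$. Then:
\begin{enumerate}
\item $|\langle v_i,v_j\rangle|\le 1-\frac1k$ whenever $i\neq j$.
\item For every unit vector $w$ there is an $i$ with $1-|\langle v_i,w\rangle|^2<\frac{8d}{k}$.
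\end{enumerate}
\end{theorem}

\subsection{External fields}

The argument for a pair of points is local, so it does not need the symmetry of $\PP^d$. Let $L$ be a line bundle with a smooth positively curved metric on a compact complex manifold $X$. Locally write $|s|^2=|f|^2e^{-\phi}$, and measure distances on $X$ with the metric $\sum\phi_{a\bar b}\,\xi_a\bar\xi_b$. A Fekete configuration for $L^k$ maximizes the pointwise norm of $\det(s_l(x_i))$, where $(s_l)$ is a basis of $H^0(X,L^k)$.

\begin{theorem}\label{thm:bundle}
There is a constant $C$, depending on the metrized line bundle, such that for all large $k$ any two distinct points $x,y$ of a Fekete configuration for $L^k$ satisfy
\[
k\,\dist(x,y)^2\ge 2-Ck^{-1/2}.
\]
\end{theorem}

We prove the same bound for weighted Fekete sets in the plane (Corollary \ref{cor:plane}). For the planar Coulomb gas in a uniform background we prove exact inequalities, which are sharp for clusters of every size (Proposition \ref{prop:Lieb}).

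\subsection{Previous results}

On the sphere, the constant $3/5$ of \cite{RSZ95} was improved to $7/4$ by Dubickas \cite{Dub96}. Dragnev then proved $\delta\ge2/\sqrt{N-1}$ by treating one of the points as an external field \cite{Dra02}; see also \cite{BDS14}. As far as we know, this has remained the best bound. The survey \cite{HMS16} lists covering and boundedness of the mesh ratio as open for these points. With unspecified constants, both follow from the work of Lev and Ortega-Cerd\`a on positive line bundles \cite{LO16}. What is new in Theorems \ref{thm:sphere}(3), \ref{thm:Pd} and \ref{thm:bundle} is therefore the constants, and not the order of magnitude in $k$. Our covering argument starts, as \cite{LO16} does, from the classical bound on Lagrange polynomials.

In the plane, an unpublished argument of Lieb gives separation $1$ when the background density is $1/\pi$; see \cite{RS15,RY15}. Lieb, Rougerie and Yngvason extended it to an exclusion rule for clusters \cite{LRY19}. For weighted Fekete sets, including their boundary points, Ameur obtained $1/\sqrt e$ in the same units \cite{Ame17}. Our constant in these units is $\sqrt2$. The gain comes from moving both points of a pair at once, whereas Lieb's argument moves one.

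The proof of Theorem \ref{thm:SH} borrows the weights of the Hilbert--Mumford criterion \cite{MFK94}, and the description of the moment map as the derivative of a norm along an orbit, due to Kempf and Ness \cite{KN79}. The principle that a polynomial concentrates over its Newton polytope appears, in asymptotic form, in the work of Shiffman and Zelditch \cite{SZ04}. We prove the exact statement that we need.

\subsection{Outline}
\begin{itemize}
\item[\S2:] We identify elliptic Fekete points with Fekete configurations in $\PP^1$ and recall the Lagrange polynomials.
\item[\S3:] We give a numerical condition satisfied at the maximum of any multihomogeneous polynomial (Proposition \ref{prop:criterion}) and deduce Theorem \ref{thm:SH}.
\item[\S4:] We prove the separation bounds, and show that in every direction the heights of elliptic Fekete points are nearly equally spaced (Corollary \ref{cor:heights}).
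\item[\S5:] We prove the covering bounds.
\item[\S6:] We treat external fields.
\item[\S7:] We give examples of equality and compare the bounds with known configurations.
\end{itemize}

\section{Preliminaries}

\subsection{Change of basis}\label{sec:unitary}

Our Hermitian product is linear in the first variable. A unitary matrix $g$ acts on forms of degree $k$ by a linear map whose eigenvalues have modulus one. Applying $g$ to all the $v_i$ multiplies $\Phi$ by the determinant of this map. Hence $|\Phi|$ can be computed in any orthonormal basis, and the notion of a Fekete configuration does not depend on the basis. Since the monomials are linearly independent, the maximum of $|\Phi|$ is positive.

\subsection{The sphere}\label{sec:sphere}

The Hopf map sends a unit vector $v=(z_0,z_1)\in\CC^2$ to
\[
x=(2z_0\bar z_1,\ |z_0|^2-|z_1|^2)\in S^2\subset\CC\times\RR.
\]
If $v,w$ lie over $x,y$, then
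\begin{equation}\label{eq:hopf}
|\langle v,w\rangle|^2=\frac{1+x\cdot y}{2},\qquad |\det(v,w)|^2=1-|\langle v,w\rangle|^2=\frac{|x-y|^2}{4}.
\end{equation}
For $d=1$, Vandermonde's identity reads $\Phi=\pm\prod_{i<j}\det(v_i,v_j)$. So $|\Phi|$ is a constant multiple of $\prod_{i<j}|x_i-x_j|$. Thus $x_1,\ldots,x_N$ are elliptic Fekete points if and only if $v_1,\ldots,v_N$ is a Fekete configuration of degree $k=N-1$.

\subsection{Lagrange polynomials}

The following standard consequence of extremality is used only in \S\ref{sec:covering}.

\begin{lemma}\label{lem:lagrange}
If $v_1,\ldots,v_N$ is a Fekete configuration of degree $k$ and $w$ is a unit vector, then
\[
\sum_{i=1}^N|\langle v_i,w\rangle|^k\ge1.
\]
\end{lemma}

\begin{proof}
Put
\[
\ell_i(v):=\frac{\Phi(v_1,\ldots,v_{i-1},v,v_{i+1},\ldots,v_N)}{\Phi(v_1,\ldots,v_N)}.
\]
These are forms of degree $k$ with $\ell_i(v_j)=\delta_{ij}$, so they are a basis of the space of such forms. By maximality, $|\ell_i|\le1$ on unit vectors. Expanding in this basis gives $\langle v,w\rangle^k=\sum_i\langle v_i,w\rangle^k\ell_i(v)$. Now set $v=w$.
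\end{proof}

\section{Weights and majorization}

In this section we prove Theorem \ref{thm:SH}. The first step applies to any multihomogeneous polynomial. The determinant enters only through the list of its monomials.

\subsection{A numerical criterion}

Write $v_i=(v_{i0},\ldots,v_{id})$ in a fixed orthonormal basis. Let
\[
P(v_1,\ldots,v_N)=\sum_{\beta}c_\beta\prod_{i,a}v_{ia}^{\beta_{ia}}
\]
be a nonzero polynomial that is homogeneous of degree $k$ in each $v_i$. Its \emph{Newton polytope} is the convex hull in $\RR^{N\times(d+1)}$ of the exponents $\beta$ with $c_\beta\ne0$.

\begin{proposition}\label{prop:criterion}
Suppose that the unit vectors $v_1,\ldots,v_N$ maximize $|P|$ among all $N$-tuples of unit vectors. Then $(k\mu(v_1),\ldots,k\mu(v_N))$ lies in the Newton polytope of $P$.
\end{proposition}

\begin{proof}
Let $M>0$ be the maximum. By homogeneity,
\begin{equation}\label{eq:bound}
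|P(u_1,\ldots,u_N)|\le M\prod_i\|u_i\|^k
\end{equation}
for all vectors $u_i$. Fix an integer matrix $r=(r_{ia})$, and put
\[
w(r):=\min\Big\{\sum_{i,a}r_{ia}\beta_{ia}\ \Big|\ c_\beta\ne0\Big\},\qquad v_i(t):=(t^{r_{i0}}v_{i0},\ldots,t^{r_{id}}v_{id})\quad(t\in\CC^*).
\]
By the definition of $w(r)$, the function
\[
G(t):=t^{-w(r)}P(v_1(t),\ldots,v_N(t))
\]
is a polynomial in $t$, and $|G(1)|=M$. For each $\rho>1$, the maximum principle gives a $t$ with $|t|=\rho$ and $|G(t)|\ge M$. The norm of $v_i(t)$ depends only on $|t|$, so \eqref{eq:bound} yields
\[
w(r)\log\rho\ \le\ \frac k2\sum_i\log\Big(\sum_a\rho^{2r_{ia}}|v_{ia}|^2\Big).
\]
Both sides vanish at $\rho=1$. Comparing derivatives there, we obtain
\begin{equation}\label{eq:weight}
w(r)\le\sum_{i,a}r_{ia}\,k|v_{ia}|^2.
\end{equation}

If the point $(k|v_{ia}|^2)$ were outside the Newton polytope, then \eqref{eq:weight} would fail for some real matrix $r$. Both sides are continuous and positively homogeneous in $r$. So it would fail for a rational matrix, and then for an integer matrix, which we have just excluded.
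\end{proof}

\subsection{The Vandermonde determinant}

\begin{proof}[Proof of Theorem \ref{thm:SH}]
By \S\ref{sec:unitary} we may compute in the given basis. We have
\[
\Phi=\sum_{\sigma}\pm\prod_{i=1}^N v_i^{\sigma(i)},
\]
where $\sigma$ runs over the bijections $\{1,\ldots,N\}\to\cA$. By Proposition \ref{prop:criterion} there are numbers $p_\sigma\ge0$ with sum $1$ such that $k\mu(v_i)=\sum_\sigma p_\sigma\,\sigma(i)$ for all $i$. The matrix $B_{i\alpha}:=\sum_{\sigma(i)=\alpha}p_\sigma$ is doubly stochastic and has the required property. If $f$ is convex, then
\[
\sum_i f(k\mu(v_i))\le\sum_{i,\alpha}B_{i\alpha}f(\alpha)=\sum_\alpha f(\alpha).\qedhere
\]
\end{proof}

\subsection{Distances to a point}

Our applications use one coordinate of the moment map at a time. Given a Fekete configuration and a unit vector $w$, set
\[
b_i:=k\big(1-|\langle v_i,w\rangle|^2\big).
\]

\begin{corollary}\label{cor:radial}
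With this notation:
\begin{enumerate}
\item For every convex function $f$ on $[0,k]$,
\[
\sum_{i=1}^Nf(b_i)\le\sum_{j=0}^k\binom{j+d-1}{d-1}f(j).
\]
\item For every set $I$ of $m$ indices, $\sum_{i\in I}b_i$ is at least the sum of the $m$ smallest of the numbers $k-\alpha_0$, $\alpha\in\cA$, counted with multiplicity.
\end{enumerate}
\end{corollary}

\begin{proof}
Choose an orthonormal basis with $e_0=w$. Then $b_i=\sum_\alpha B_{i\alpha}(k-\alpha_0)$. Exactly $\binom{j+d-1}{d-1}$ elements of $\cA$ have $k-\alpha_0=j$, so (1) is a special case of Theorem \ref{thm:SH}.

For (2), write $\sum_{i\in I}b_i=\sum_\alpha q_\alpha(k-\alpha_0)$ with $q_\alpha=\sum_{i\in I}B_{i\alpha}$. We have $0\le q_\alpha\le1$ and $\sum q_\alpha=m$. Under these constraints the sum is smallest when the $m$ smallest values receive weight one.
\end{proof}

\section{Separation}

We now apply Corollary \ref{cor:radial}(2), taking $w$ at the center of the chosen subset.

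\subsection{Pairs in projective space}

\begin{proof}[Proof of Theorem \ref{thm:Pd}(1)]
Multiplying $v_j$ by a scalar of modulus one, we may assume that $\gamma:=\langle v_i,v_j\rangle\ge0$. Let $w:=(v_i+v_j)/\|v_i+v_j\|$. Then
\[
|\langle v_i,w\rangle|^2=|\langle v_j,w\rangle|^2=\frac{1+\gamma}2,
\]
so $b_i+b_j=k(1-\gamma)$. The two smallest values of $k-\alpha_0$ are $0$ and $1$. Hence $k(1-\gamma)\ge1$.
\end{proof}

\subsection{Subsets of the sphere}

\begin{proof}[Proof of Theorem \ref{thm:sphere}(1) and (2)]
Let $y\in S^2$ and let $w$ lie over $y$. By \eqref{eq:hopf}, we have $b_i=\frac{N-1}{2}(1-x_i\cdot y)$. The numbers $k-\alpha_0$ are $0,1,\ldots,N-1$, so Corollary \ref{cor:radial}(2) gives $\sum_{i\in I}b_i\ge\binom m2$. Equivalently,
\[
\sum_{i\in I}x_i\cdot y\le m-\frac{m(m-1)}{N-1}=\frac{m(N-m)}{N-1}.
\]
Since $y$ is arbitrary, this proves (1). Taking $m=2$, we find
\[
|x_i-x_j|^2=4-|x_i+x_j|^2\ge4-\frac{4(N-2)^2}{(N-1)^2}=\frac{4(2N-3)}{(N-1)^2}.
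\]
The last quantity is at least $8/N$, because $N(2N-3)-2(N-1)^2=N-2\ge0$.
\end{proof}

\subsection{Heights}

The inequalities in Theorem \ref{thm:sphere}(1) are one-sided. Used in three orthogonal directions, they give a two-sided estimate.

\begin{corollary}\label{cor:heights}
Let $x_1,\ldots,x_N$ be elliptic Fekete points and let $y\in S^2$. List the heights $x_i\cdot y$ as $h_1\ge\cdots\ge h_N$, and put $t_j:=1-\frac{2(j-1)}{N-1}$. Then $(h_j)$ is majorized by $(t_j)$, and
\[
\sum_{j=1}^N(h_j-t_j)^2\le\frac{2N}{N-1}.
\]
\end{corollary}

\begin{proof}
Put $D_m:=\sum_{j\le m}(t_j-h_j)$. Since $\sum_{j\le m}t_j=\frac{m(N-m)}{N-1}$, Theorem \ref{thm:sphere}(1) shows that $D_m\ge0$ and $D_N=0$. This is the asserted majorization.

Let $T:=\sum t_j^2=\frac{N(N+1)}{3(N-1)}$. By Corollary \ref{cor:radial}(1), we have $\sum_i(x_i\cdot y')^2\le T$ for every $y'\in S^2$. Completing $y$ to an orthonormal basis of $\RR^3$, we deduce that $\sum h_j^2\ge N-2T$. Summation by parts gives
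\[
\sum_jh_j(t_j-h_j)=\sum_{m<N}(h_m-h_{m+1})D_m\ge0.
\]
Therefore
\[
\sum_j(t_j-h_j)^2=T-\sum_jh_j^2-2\sum_jh_j(t_j-h_j)\le3T-N=\frac{2N}{N-1}.\qedhere
\]
\end{proof}

\section{Covering}\label{sec:covering}

Lemma \ref{lem:lagrange} says that a large hole must have many points near its rim. Corollary \ref{cor:radial} limits their number. We first turn this comparison into a numerical test.

\begin{lemma}\label{lem:hole}
Let $R$ be a positive integer such that
\[
\Sigma(d,R):=\binom{2R+d}{d}e^{-R/2}+\sum_{j>2R}\binom{j+d-1}{d-1}e^{-j/2}<1.
\]
Then for every Fekete configuration in $\PP^d$ and every unit vector $w$, some $b_i$ is less than $R$.
\end{lemma}

\begin{proof}
Suppose that all $b_i\ge R$, and write $g(b):=e^{-b/2}$. By Lemma \ref{lem:lagrange},
\[
1\le\sum_i(1-b_i/k)^{k/2}\le\sum_ig(b_i).
\]
Let $\Lambda$ be the affine function that agrees with $g$ at $R$ and $2R$. Define $f:=\Lambda$ on $[0,2R]$ and $f:=g$ on $[2R,\infty)$. Since $g$ is convex, the slope of $\Lambda$ is at most $g'(2R)$, and $\Lambda\ge g$ on $[R,2R]$. So $f$ is convex, decreasing and positive, and $f\ge g$ on $[R,\infty)$. Corollary \ref{cor:radial}(1) now gives
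\[
1\le\sum_if(b_i)\le\sum_{j\ge0}\binom{j+d-1}{d-1}f(j).
\]
The weights $\binom{j+d-1}{d-1}$ with $j\le2R$ have sum $\binom{2R+d}{d}$. They are nondecreasing in $j$, so the weighted mean of $j$ over this range is at least $R$. As $\Lambda$ is affine and decreasing, these terms contribute at most $\binom{2R+d}{d}g(R)$. Hence $1\le\Sigma(d,R)$, a contradiction.
\end{proof}

\subsection{The sphere}

\begin{proof}[Proof of Theorem \ref{thm:sphere}(3)]
We have
\[
\Sigma(1,5)=11e^{-5/2}+\frac{e^{-11/2}}{1-e^{-1/2}}<0.903+0.011<1.
\]
If $w$ lies over $y$, then $b_i=k|x_i-y|^2/4$ by \eqref{eq:hopf}, where $k=N-1$. So Lemma \ref{lem:hole} gives $\eta<2\sqrt{5/k}$.

By Theorem \ref{thm:sphere}(2), we have $\delta\ge2\sqrt{2k-1}/k$. For $k\ge5$ it follows that
\[
\frac\eta\delta<\sqrt{\frac{5k}{2k-1}}\le\frac53.
\]
For $k\le4$, the trivial bound $\eta\le2$ gives $\eta/\delta\le k/\sqrt{2k-1}\le4/\sqrt7<5/3$.
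\end{proof}

\subsection{Projective space}

\begin{proof}[Proof of Theorem \ref{thm:Pd}(2)]
Let $R=8d$ and $\theta=1/16$. The quantity $e^{-R/2+\theta(2R-j)}$ is at least $e^{-R/2}$ when $j\le2R$, and at least $e^{-j/2}$ when $j>2R$. Therefore
\[
\Sigma(d,R)\le e^{-R/2+2\theta R}\sum_{j\ge0}\binom{j+d-1}{d-1}e^{-\theta j}=\Big(\frac{e^{-3}}{1-e^{-1/16}}\Big)^d.
\]
Since $1-e^{-1/16}\ge1/17$ and $e^3>17$, this is less than $1$. Now apply Lemma \ref{lem:hole}.
\end{proof}

\begin{remark}\label{rem:volume}
For $k\ge d$, the bound $8d/k$ is optimal up to an absolute constant. Indeed, the ball $\{w\mid1-|\langle v,w\rangle|^2\le a\}$ has normalized volume $a^d$ in $\PP^d$. If $N$ such balls cover, then $a\ge N^{-1/d}\ge\frac{d}{e(k+d)}$.
\end{remark}

\section{External fields}

In this section we replace one-parameter subgroups by complex dilations about a point. The argument remains exact for a quadratic field, and is exact to leading order for a smooth one.

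\subsection{A uniform background}

Let $u$ be a plurisubharmonic function on $\CC^N$, and consider
\[
H(z_1,\ldots,z_N):=\sum_i|z_i|^2-2\sum_{i<j}\log|z_i-z_j|-u(z_1,\ldots,z_N).
\]
For $u=0$ this is the energy of $N$ unit charges in a background of density $1/\pi$. The case $u=\log|F|^2$, with $F$ holomorphic, arises for the Laughlin phase \cite{RY15,LRY19}. Lieb's argument shows that the points of a minimizer are at distance at least $1$. It needs $u$ only to be subharmonic in each variable, whereas we use plurisubharmonicity.

\begin{proposition}\label{prop:Lieb}
Suppose that $H$ attains a finite minimum at $(z_1,\ldots,z_N)$. Then for every set $I$ of $m$ indices and every $c\in\CC$,
\[
\sum_{i\in I}|z_i-c|^2\ge\binom m2.
\]
In particular, $|z_i-z_j|\ge\sqrt2$ for $i\ne j$.
\end{proposition}

\begin{proof}
Let $A$ denote the left-hand side. For $t\in\CC$, let $z(t)$ be the configuration obtained by replacing $z_i$ with $c+t(z_i-c)$ for each $i\in I$. Then
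\[
-H(z(t))=m(m-1)\log|t|-A|t|^2+h(t).
\]
Here $h$ is the sum of $u(z(t))$, the terms $2\log|z_i(t)-z_j|$ with $i\in I$ and $j\notin I$, and a real affine function of $t$. Thus $h$ is subharmonic on $\CC$, and it is finite at $t=1$.

For each $\rho>1$ there is a $t$ with $|t|=\rho$ and $h(t)\ge h(1)$. Since $H(z(t))\ge H(z(1))$, we obtain
\[
m(m-1)\log\rho\le A(\rho^2-1).
\]
Letting $\rho\to1$ gives $A\ge\binom m2$. For the last assertion, take $I=\{i,j\}$ and $c=(z_i+z_j)/2$.
\end{proof}

\subsection{Smooth weights}

Let $\phi$ be a smooth strictly plurisubharmonic function on an open set $U\subset\CC^d$, and write $\|\xi\|_x^2:=\sum\phi_{a\bar b}(x)\xi_a\bar\xi_b$.

\begin{proposition}\label{prop:local}
For every compact $K\subset U$ there are constants $C$ and $k_0$ with the following property. Let $k\ge k_0$, and let $F$ be a holomorphic function on $U\times U$ that vanishes on the diagonal. If
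\[
|F(z,w)|^2e^{-k\phi(z)-k\phi(w)}
\]
attains a positive maximum on $U\times U$ at a point $(x,y)$ with $x\in K$, then
\[
k\|x-y\|_x^2\ge2-Ck^{-1/2}.
\]
\end{proposition}

\begin{proof}
All constants below depend only on $\phi$, $U$ and $K$. We may assume that $k\|x-y\|_x^2\le2$. Put $c:=(x+y)/2$ and $\xi:=(x-y)/2$, so that $|\xi|=O(k^{-1/2})$. For large $k$, the points $c\pm t\xi$ with $|t|\le2$ lie in a fixed compact subset of $U$. The odd terms cancel in Taylor's formula, leaving
\[
k\phi(c+t\xi)+k\phi(c-t\xi)=2k\phi(c)+A|t|^2+2\operatorname{Re}(qt^2)+O(k^{-1}),
\]
where $A:=2k\|\xi\|_c^2$ and $q:=k\sum\phi_{ab}(c)\xi_a\xi_b$.

Since $F(c,c)=0$, the function
\[
G(t):=t^{-1}e^{-qt^2}F(c+t\xi,c-t\xi)
\]
is holomorphic for $|t|\le2$. Moreover $G(1)\ne0$. Maximality at $t=1$ gives
\[
|t|^2|G(t)|^2e^{-A|t|^2}\le|G(1)|^2e^{-A+C_1/k}
\]
for a constant $C_1$. By the maximum principle, there is a $t$ with $|t|^2=1+k^{-1/2}$ and $|G(t)|\ge|G(1)|$. Hence
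\[
A\ge\sqrt k\,\Big(\log(1+k^{-1/2})-\frac{C_1}k\Big)\ge1-\Big(C_1+\frac12\Big)k^{-1/2}.
\]
The result follows, since $k\|x-y\|_x^2=2A\,(1+O(k^{-1/2}))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bundle}]
Cover $X$ by finitely many compact sets $K$, each contained in a coordinate chart $U$ on which $L$ is trivial. Choose one with $x\in K$. We may assume that $k\dist(x,y)^2\le2$. For large $k$ we then have $y\in U$ and $\dist(x,y)=\|x-y\|_x(1+O(k^{-1/2}))$. With the other Fekete points fixed, the determinant is a holomorphic function of the remaining two, and it vanishes when they coincide. Apply Proposition \ref{prop:local}.
\end{proof}

\begin{corollary}\label{cor:plane}
Let $Q$ be an external field on $\CC$ that is smooth and satisfies $Q_{z\bar z}>0$ near a compact set $K$. Suppose that $z_1,\ldots,z_n$ maximize $\prod_{i<j}|z_i-z_j|^2\prod_ie^{-nQ(z_i)}$. If $z_i\in K$ and $j\ne i$, then
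\[
n\,Q_{z\bar z}(z_i)\,|z_i-z_j|^2\ge2-O(n^{-1/2}),
\]
where the implied constant depends only on $Q$ and $K$.
\end{corollary}

\begin{proof}
Apply Proposition \ref{prop:local} with $\phi=Q$, $k=n$ and
\[
F(z,w)=(z-w)\prod_{l\ne i,j}(z-z_l)(w-z_l).\qedhere
\]
\end{proof}

\section{Examples}

We finish by testing the inequalities on configurations that are known or easy to analyze.

\subsection{Few points on the sphere}

For $N=2,3,4$, the elliptic Fekete points form an antipodal pair, an equatorial equilateral triangle and a regular tetrahedron. For $N=5,6,12$, they form a triangular bipyramid \cite{DLT02}, an octahedron \cite{KY97} and an icosahedron \cite{And96}. The table compares their separation with Dragnev's bound and with Theorem \ref{thm:sphere}(2), to three decimal places.
\[
\begin{array}{c|cccccc}
N&2&3&4&5&6&12\\ \hline
2/\sqrt{N-1}&2&1.414&1.155&1&0.894&0.603\\
2\sqrt{2N-3}/(N-1)&2&1.732&1.491&1.323&1.2&0.833\\
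\delta&2&1.732&1.633&1.414&1.414&1.051
\end{array}
\]
The antipodal pair has $\delta\sqrt N=2\sqrt2$, which proves the optimality asserted in the introduction.

\subsection{Equality in the plane}

Take $u=0$ in Proposition \ref{prop:Lieb}, and let $(z_1,\ldots,z_N)$ minimize $H$. The derivative of $H(tz_1,\ldots,tz_N)$ in the real variable $t$ vanishes at $t=1$. This gives $\sum_i|z_i|^2=\binom N2$. So the proposition is sharp for every $m$, with $N=m$ and $c=0$. In particular, the minimizing pair for $N=2$ is at distance exactly $\sqrt2$.

\subsection{Large configurations}\label{sec:asymptotic}

Let $\delta_N$ be the smallest separation of a set of $N$ elliptic Fekete points. No configuration is better separated than a best packing, whose asymptotics were found by Habicht and van der Waerden \cite{HW51}. Together with Theorem \ref{thm:sphere}, this gives
\[
2.828\ldots=2\sqrt2\ \le\ \liminf_{N\to\infty}\delta_N\sqrt N\ \le\ \sqrt{8\pi/\sqrt3}=3.809\ldots.
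\]
The previous lower bound was $2$. The exact value of this lower limit remains open, and we do not claim that it equals $2\sqrt2$.

\end{document}
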